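# A sharp criterion for the protection of edge modes in fully coupled chains of subwavelength resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the edge mode of a dimerized chain of high-contrast resonators in three dimensions is protected against errors in the spacings. The chain has any number of dimers and one unpaired resonator. We assume only that the spacings within dimers are at most $d$ and that all other spacings are at least $d'>d$. For spherical resonators of any radius, we prove that every such chain has a mode in the band gap if and only if the resonant frequency of a single resonator lies in that gap. The mode is then unique, separated from both bands and localized, uniformly in the length of the chain and in the errors. The same criterion holds for every mirror-symmetric shape when $d'\ge 2d$, and for small resonators of any such shape the threshold is $d'=2d$. The results concern the full capacitance matrix, with no interactions neglected.

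**Mathematics Subject Classification:** 35J05, 35P15, 31B15.

## 1. Introduction

Arrays of high-contrast resonators, such as air bubbles in water, can confine waves to regions much smaller than the wavelength. A design of this kind is useful only if the confined mode survives the errors made in building it.

The standard model of such a mode is the Su–Schrieffer–Heeger (SSH) chain [1], in which neighbouring sites are coupled by alternately strong and weak bonds. If one site is left unpaired, there is exactly one eigenvalue in the band gap. This persists however the couplings vary, provided the strong ones stay above some value and the weak ones stay below a smaller value. The reason is *chiral symmetry*: each site interacts only with the opposite sublattice.

Ammari, Davies, Hiltunen and Yu [2] proposed an SSH chain of subwavelength resonators in $\mathbb R^3$. For dilute periodic chains they established a band gap and computed the Zak phase. For a finite chain with an unpaired resonator they found numerically an edge mode that withstands large random errors in the positions. They also observed that the *capacitance matrix*, which governs the resonances, is not chirally symmetric, and they described the precise explanation of the stability as an open question. The difficulty is the long range of the interactions. The entries of the matrix decay only like $1/(r\log^2 r)$ in the distance $r$ [3, 4].

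Most later progress concerns waves confined to one dimension, where the capacitance matrix is tridiagonal. In that setting, existence, uniqueness and stability of the interface mode were proved in [5], and band gaps of aperiodic chains were studied in [6]. A bulk-interface correspondence was obtained in [7] for aperiodic chains that are chirally symmetric up to a constant shift. Interface modes between periodic media have been constructed for ordinary differential operators [8, 9, 10], near Dirac points of waveguides [11], and for dislocations of dilute chains in three dimensions [12]. In the other direction, the topological distinction of the SSH model need not survive in the continuum [13], and computations show that long-range coupling can remove edge modes without changing the bulk invariant [14]. To our knowledge, protection against large errors has not been proved for the chain of [2].

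In this work we prove it, and we find when it fails. We consider all chains with one unpaired resonator whose short spacings are at most $d$ and whose long spacings are at least $d'$. The resonators of a dimer may nearly touch and the long spacings may be arbitrarily large, so these chains are not small perturbations of one another. Our main result, Theorem 4.3, states that for spheres

> *every such chain has a mode in the band gap if and only if the gap contains the Minnaert frequency of a single resonator.*

The same is true for every mirror-symmetric shape when $d'\ge2d$. In the dilute regime the transition takes place at $d'=2d$, whereas the Zak phase changes at $d'=d$. Between these two values, a long and accurately built chain still has an edge mode (Theorem 4.6), but lengthening two spacings removes it while the gap stays open.

The proofs are variational. In Section 2 we construct trial potentials and trial fields from a single resonator in a slab. The use of reflections and bracketing to compare all configurations with a periodic one is familiar from the random displacement model [15]. In Section 3 we identify the band gap and locate the Minnaert frequency relative to it. Section 4 treats finite chains. Its central step, Lemma 4.2, takes the place of chiral symmetry: it shows that the middle frequency is never below the Minnaert frequency. Finally, we show that the mode is localized and is long-lived for the wave equation, with constants independent of the number of resonators.

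## 2. Preliminaries

### 2.1. The capacitance matrix

Write $x=(x_1,x')\in\mathbb R\times\mathbb R^2$. Let $B\subset\mathbb R^3$ be a bounded domain with Hölder continuously differentiable boundary and connected exterior. We assume throughout that $B$ is symmetric under $x_1\mapsto-x_1$. We denote by $\ell$ its length in this direction, so that $\overline B\subset\{|x_1|\le\ell/2\}$.

A *chain* is a union $D$ of $N$ resonators $D_j=B+(z_j,0,0)$ whose centres $z_j$ are more than $\ell$ apart. Distances between resonators always refer to their centres. The resonance problem with contrast $\delta>0$ is
$$
\Delta u+\omega^2u=0\ \text{ in }\mathbb R^3\setminus\partial D,\qquad u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-\ \text{ on }\partial D,
$$
with the outgoing radiation condition.

Let $X$ be the space of real functions $u\in L^6(\mathbb R^3)$ with $\nabla u\in L^2$ that take a constant value $u_j$ on each $D_j$. Set $E(u,w)=\int\nabla u\cdot\nabla w$ and $E(u)=E(u,u)$, and use the same abbreviation for other bilinear forms. The capacitance matrix $C$ is the positive definite matrix given by
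$$
v\cdot Cv=\min\{E(u):u\in X,\ u_j=v_j\text{ for all }j\}.
$$
The minimizer $u$ is the *potential* of $v$. It satisfies $E(u,w)=\sum_j(Cv)_jw_j$ for all $w\in X$.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $C$. For a fixed chain, the $N$ subwavelength resonances with positive real part satisfy [2, 16]
$$
\omega_j=\sqrt{\delta\lambda_j/|B|}+O(\delta)\qquad(\delta\to0).
$$
When $N=1$, the only eigenvalue is the capacitance $\kappa$ of $B$, and $\sqrt{\delta\kappa/|B|}$ is the *Minnaert frequency*.

A field $J\in L^2(\mathbb R^3;\mathbb R^3)$ is a *flow with charges* $q\in\mathbb R^N$ if $\int J\cdot\nabla w=\sum_jq_jw_j$ for all $w\in X$. Taking $w$ to be the potential of $C^{-1}q$ and applying the Cauchy–Schwarz inequality gives Thomson's principle, $q\cdot C^{-1}q\le\|J\|_{L^2}^2$. For $\lambda>0$, define
$$
Q_\lambda(u,w)=E(u,w)-\lambda\sum_ju_jw_j,\qquad Q^*_\lambda(J,J')=\int J\cdot J'-\lambda^{-1}q\cdot q'.
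$$
The min-max principle then gives two rules.

- **(P)** If $Q_\lambda\le0$ on a subspace of $X$ whose vectors of values $(u_j)$ span $m$ dimensions, then $\lambda_m\le\lambda$.
- **(F)** If $Q^*_\lambda\le0$ on a linear space of flows whose charges span $m$ dimensions, then $\lambda_{N-m+1}\ge\lambda$.

### 2.2. Capacitances in a slab

For $a,b>\ell$, let $S_{a,b}=(-a/2,b/2)\times\mathbb R^2$ and
$$
c(a,b)=\min\Big\{\int_{S_{a,b}}|\nabla u|^2:\ u\in H^1(S_{a,b}),\ u=1\text{ on }B,\ u=0\text{ on }\{x_1=-a/2\}\Big\}.
$$
By the Poincaré inequality in $x_1$ there is a unique minimizer $V_{a,b}$. It satisfies a Neumann condition on the right face. Let $\mu(a)$ be the corresponding minimum on $S_{a,a}$ with $u=0$ on both faces.

**Lemma 2.1.** *The function $c(a,b)$ is strictly decreasing in $a$ and strictly increasing in $b$. For fixed $b$, we have $c(a,b)<\kappa$ when $a$ is large. The function $\mu$ is non-increasing and tends to $\kappa$ at infinity.*

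*Proof.* Monotonicity follows from extension by zero and from restriction. The function $V_{a,b}$ is harmonic and non-constant in the connected set $S_{a,b}\setminus\overline B$, so it is not constant on any open subset. Hence its extension by zero is not a minimizer, and its restriction loses energy. This proves strictness.

Clearly $\mu\ge\kappa$, and cutting off the equilibrium potential of $B$ at a large distance shows that $\mu(a)\to\kappa$. The same potential has energy less than $\kappa$ in $\{x_1<b/2\}$, which gives the remaining claim. ∎

Consider two neighbouring resonators at distance $s$, and let $Y$ be the slab extending a distance $b/2$ beyond their two centres. Reflection in the plane that bisects the pair exchanges the two resonators.

**Lemma 2.2.** *There are a function $U^b$ and a flow $J^b$, both vanishing outside $Y$, with the following properties.*

1. *$U^b$ is even about the bisector, equals $1$ on both resonators, and $E(U^b)=2c(b,s)$.*
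2. *$J^b$ is, in $Y$, the gradient of an odd function. It has charges $1$ and $-1$ on the pair, no other charges, and $\|J^b\|_{L^2}^2=2/c(s,b)$.*

*Proof.* Let $U^b$ be the even reflection of a translate of $V_{b,s}$ in its Neumann face. Let $V$ be the odd reflection of a translate of $V_{s,b}$ in its Dirichlet face, so that $V=1$ on one resonator $D_j$ and $V=-1$ on the other, $D_{j'}$.

For $w\in X$, the odd part $w^o$ of $w|_Y$ lies in $H^1(Y)$ by the Poincaré inequality. It takes the values $\pm t$ on the pair, where $2t=w_j-w_{j'}$. In each half of $Y$, the function $w^o-tV$ is an admissible variation for the problem defining $c(s,b)$. Therefore
$$
\int_Y\nabla V\cdot\nabla w=\int_Y\nabla V\cdot\nabla w^o=2t\,c(s,b),
$$
and we take $J^b=\nabla V/c(s,b)$ in $Y$. ∎

Note that $U^b\in X$ whenever $Y$ meets no other resonator.

### 2.3. The method of images

Each of $1/\kappa$, $1/c(a,b)$ and $1/\mu(a)$ is the minimum of $\iint G\,d\rho\,d\rho$ over probability measures $\rho$ on $\overline B$, where $G$ is the Green's function of $-\Delta$ with the relevant boundary conditions. This is Gauss's principle. Indeed, the normalized charge of the minimizing function has constant potential on $\overline B$, equal to the reciprocal capacitance, and one applies the Cauchy–Schwarz inequality. The minimizing measure is unique, so for $\kappa$ and $\mu(a)$ it is mirror-symmetric.

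In $S_{a,b}$, a Fourier transform in $x'$ gives $G(x,y)=(4\pi|x-y|)^{-1}+H(x,y)$, where
$$
H(x,y)=\int_{\mathbb R^2}\frac{pe^{-k(x_1+y_1)}+p'e^{k(x_1+y_1)}+2pp'\cosh k(x_1-y_1)}{1-pp'}\,\frac{e^{\mathrm i\xi\cdot(x'-y')}}{8\pi^2k}\,d\xi. \tag{2.1}
$$
Here $k=|\xi|$, $p=\pm e^{-ka}$ and $p'=\pm e^{-kb}$, with a minus sign for a Dirichlet face and a plus sign for a Neumann face.

If $\rho$ is mirror-symmetric, then $\hat\rho(\xi)=\int e^{\pm kx_1-\mathrm i\xi\cdot x'}d\rho(x)$ does not depend on the sign. Let $\nu_\rho$ be the image of the positive measure $|\hat\rho(\xi)|^2d\xi/(8\pi^2k)$ under $\xi\mapsto k$, and let $W(\rho)$ be the free-space energy of $\rho$. Then
$$
\iint G\,d\rho\,d\rho=W(\rho)+\int_0^\infty\frac{p+p'+2pp'}{1-pp'}\,d\nu_\rho(k). \tag{2.2}
$$
The same transform gives the interaction between $\rho$ and its translates:
$$
\iint\frac{d\rho(x)\,d\rho(y)}{4\pi|x-y+(t,0,0)|}=\int_0^\infty e^{-k|t|}\,d\nu_\rho(k),\qquad|t|>\ell. \tag{2.3}
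$$

## 3. Periodic chains of dimers

Fix $\ell<d<d'$ and $L=d+d'$. In this section we consider the infinite chain whose spacings alternate between $d$ and $d'$.

### 3.1. The band gap

Take as unit cell the slab of width $L$ centred on a dimer. For $0<|\alpha|\le\pi/L$, the quadratic form of the quasiperiodic capacitance matrix $C^\alpha$ of [2] is the least energy per cell of an $\alpha$-quasiperiodic function with given values on the dimer. Denote its eigenvalues by $\lambda_1^\alpha\le\lambda_2^\alpha$, and define
$$
\lambda_-=c(d',d),\qquad\lambda_+=c(d,d'),\qquad\mathcal G=(\lambda_-,\lambda_+).
$$
By Lemma 2.1, $\lambda_-<\lambda_+$.

**Proposition 3.1.** *The band gap is $\mathcal G$. That is, $\lambda_1^\alpha\le\lambda_-$ and $\lambda_2^\alpha\ge\lambda_+$, with equality at $\alpha=\pi/L$.*

*Proof.* Use Lemma 2.2 with $s=d$ and $b=d'$. The function $U^{d'}$ vanishes on the faces of the cell, so it is a competitor for every $\alpha$ and gives $\lambda_1^\alpha\le\lambda_-$. Any competitor with values $(1,-1)$ has at least the energy of its odd part, which is at least $2\lambda_+$. Thus $\lambda_2^\alpha\ge\lambda_+$.

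By the reflection principle, the antiperiodic extensions of $U^{d'}$ and of the odd function $V$ are harmonic outside the resonators. They are therefore the minimizers for $(1,1)$ and $\pm(1,-1)$ at $\alpha=\pi/L$. They are orthogonal by parity and have energies $2\lambda_-$ and $2\lambda_+$. ∎

### 3.2. The position of the Minnaert frequency

**Lemma 3.2.**

1. *We always have $\kappa<\lambda_+$.*
2. *If $d'\ge2d$, then $\mu(d')<\lambda_+$.*
3. *If $B$ is a ball and $d'\le2d$, then $\kappa\le\lambda_-$.*
4. *Let $B=\varepsilon B_0$, with $B_0$, $d$ and $d'$ fixed. For all small $\varepsilon$, we have $\kappa>\lambda_-$ if $d'>2d$, and $\kappa<\lambda_-$ if $d'<2d$.*

*Proof.* (1) Use the minimizing measure for $\kappa$ in (2.2), with $p=-e^{-kd}$ and $p'=e^{-kd'}$. The integrand is negative, so $1/\lambda_+<1/\kappa$.

(2) By Lemma 2.1 it suffices to take $d'=2d$. Let $\rho$ be the minimizing measure for $\mu(2d)$, and use it as a competitor for $c(d,2d)$. With $r=e^{-kd}$, (2.2) gives
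$$
\frac1{\mu(2d)}-\frac1{c(d,2d)}\ge\int\Big(\frac{r-r^2+2r^3}{1+r^3}-\frac{2r^2}{1+r^2}\Big)d\nu_\rho=\int\frac{r(1-r)^3}{(1+r^2)(1+r^3)}\,d\nu_\rho>0.
$$

(3) Define
$$
\Lambda=\int_0^\infty\frac{e^{-kd}-e^{-kd'}-2e^{-k(d+d')}}{1+e^{-k(d+d')}}\,dk.
$$
The derivative of $(r-r'-2rr')/(1+rr')$ with respect to $r'$ is $-(1+r)^2/(1+rr')^2$. Hence $\Lambda$ is strictly increasing in $d'$. At $d'=2d$,
$$
\Lambda=\frac1d\int_0^1\frac{1-2r}{1-r+r^2}\,dr=-\frac1d\Big[\log(1-r+r^2)\Big]_0^1=0.
$$
Thus $\Lambda$ has the sign of $d'-2d$.

For a ball, let $\rho$ be uniform on the sphere. Then $W(\rho)=1/\kappa$. Since $e^{kx_1-\mathrm i\xi\cdot x'}$ is harmonic, the mean value property gives $|\hat\rho|=1$, and so $d\nu_\rho=dk/4\pi$. By (2.2), $1/\lambda_-\le1/\kappa+\Lambda/4\pi$, which proves the claim.

(4) For the slab defining $\lambda_-$, (2.1) gives $H(x,y)=\Lambda/4\pi+O(\varepsilon)$ uniformly for $x,y\in\varepsilon\overline{B_0}$. By Gauss's principle, $1/\lambda_-=1/\kappa+\Lambda/4\pi+O(\varepsilon)$. ∎

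## 4. Finite chains with arbitrary errors

### 4.1. Problem description

A *$(d,d')$-chain* consists of $N=2n+1$ resonators, $n\ge0$, grouped into $n$ pairs of neighbours (*dimers*) and one unpaired resonator (the *monomer*), such that

- the spacing $s_i$ within the $i$-th dimer satisfies $\ell<s_i\le d$;
- every other spacing between neighbours is at least $d'$.

The monomer may lie between two dimers or at an end of the chain. We label it $D_0$ and take $z_0=0$.

The finite chain of [2] is the case with equally many dimers on both sides and all spacings equal to $d$ or $d'$. If each of its resonators is moved along the axis by at most $h<(d'-d)/4$, and the spacings remain larger than $\ell$, the result is a $(d+2h,d'-2h)$-chain.

We say that the edge mode is *protected* for $(B,d,d')$ if the capacitance matrix of every $(d,d')$-chain has an eigenvalue in $\mathcal G$.

### 4.2. Bounds on the eigenvalues

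The *cell* of a dimer, or of the monomer, is the open slab extending $d'/2$ beyond its centres. The cells are pairwise disjoint.

**Lemma 4.1.** *Every $(d,d')$-chain with $n\ge1$ satisfies $\lambda_n\le\lambda_-$ and $\lambda_{n+2}\ge\lambda_+$. For any $n\ge0$, if the monomer is at distance at least $b\ge d'$ from all other resonators, then $\lambda_{n+1}\le\max\{\lambda_-,\mu(b)\}$.*

*Proof.* The functions $U^{d'}$ of the $n$ dimers live in disjoint cells and have energies $2c(d',s_i)\le2\lambda_-$. Rule (P) gives $\lambda_n\le\lambda_-$. The flows $J^{d'}$ have squared norms $2/c(s_i,d')\le2/\lambda_+$, and (F) gives $\lambda_{n+2}\ge\lambda_+$.

For the last claim, add to the functions $U^{d'}$ the minimizer for $\mu(b)$. It lives in $\{|x_1|<b/2\}$, which meets no dimer cell. ∎

It remains to bound the middle eigenvalue from below. Bracketing gives no information here, because a single resonator between two Neumann planes has capacitance zero. Instead, we choose the charges on each dimer so that their interaction with the monomer cancels exactly.

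**Lemma 4.2.** *If $d'\ge2d$, then every $(d,d')$-chain satisfies $\lambda_{n+1}\ge\kappa$.*

*Proof.* Let $\rho$ be the minimizing measure for $\kappa$, and let $I(t)$ be the even function in (2.3). Define the odd function $g=-I'/I$. For $t>\ell$,
$$
0<g(t)\le\frac1{t-\ell},\qquad g'(t)\le0. \tag{4.1}
$$
Positivity and monotonicity hold because $I$ is the Laplace transform of a positive measure, and hence is decreasing and log-convex. For the upper bound, note that each kernel on the left of (2.3) has logarithmic derivative at least $-1/(t+x_1-y_1)\ge-1/(t-\ell)$.

Place $q_j$ times a translate of $\rho$ on each $D_j$. The gradient of the resulting Newtonian potential is a flow with charges $q$, and its squared norm is
$$
\frac{|q|^2}\kappa+M(q),\qquad M(q)=\sum_{j\ne j'}q_jq_{j'}I(z_j-z_{j'}).
$$
By (F), it suffices to find a subspace of dimension $n+1$ on which $M\le0$.

*Step 1: the subspace.* Let $Z_i=[z_i^-,z_i^+]$ be the interval between the two centres of dimer $i$. Give the monomer an arbitrary charge. Give the resonators at $z_i^\pm$ the charges $\pm t_i/I(z_i^\pm)$, with $t_i\in\mathbb R$ arbitrary. The terms of $M$ that involve the monomer then cancel.

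The interaction between two dimers is a mixed second difference of $I(x-y)/(I(x)I(y))$, where $x$ and $y$ now denote real variables. Therefore
$$
M(q)=-2\sum_i\frac{t_i^2I(s_i)}{I(z_i^-)I(z_i^+)}-\sum_{i\ne i'}t_it_{i'}\int_{Z_i}\int_{Z_{i'}}\frac{P(x,y)}{I(x)I(y)}\,dy\,dx, \tag{4.2}
$$
with the symmetric kernel
$$
P(x,y)=-I(x)I(y)\,\partial_x\partial_y\frac{I(x-y)}{I(x)I(y)},\qquad|x|,\,|y|,\,|x-y|\ge d'.
$$
For $x<y$ and $t=y-x$, differentiation gives
$$
\begin{aligned}
P(x,y)&=I''(t)+\big(g(x)-g(y)\big)|I'(t)|-g(x)g(y)I(t)\\
&=I(t)\Big[-g'(t)+\big(g(t)+g(x)\big)\big(g(t)-g(y)\big)\Big].
\end{aligned} \tag{4.3}
$$
By (4.1), the two factors in the last product are both non-negative if $x$ and $y$ have the same sign, and both non-positive if $x<0<y$. Hence $P\ge0$.

Put $\Theta(x)=\sum_{i'\ne i}\int_{Z_{i'}}P(x,y)\,dy$ for $x\in Z_i$. By the Schur test, the second sum in (4.2) is bounded in absolute value by
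$$
\sum_it_i^2\int_{Z_i}\frac{\Theta(x)}{I(x)^2}\,dx. \tag{4.4}
$$

*Step 2: a bound on $\Theta$.* By reflection we may assume $x>0$. Write $g_0=g(d')$ and $I_0=I(d')$, so that $\int_{d'}^\infty I''=g_0I_0$ and $\int_{d'}^\infty|I'|=I_0$. Since $P\ge0$, we may integrate over all $y$ with $|y|\ge d'$ and $|x-y|\ge d'$. There are three ranges, and in each we use the first line of (4.3).

- For $y\ge x+d'$, we have $P\le I''(t)+g(x)|I'(t)|$ with $t=y-x$. The contribution is at most $(g_0+g(x))I_0$.
- For $d'\le y\le x-d'$, we have $P\le I''(t)+(g_0-g(x))|I'(t)|$ with $t=x-y$. The contribution is at most $(2g_0-g(x))I_0$. This range is empty unless $x\ge2d'$.
- For $y=-r\le-d'$, we have $P\le I''(x+r)-g(x)|I'(x+r)|+g(x)|I'(r)|$. The contribution is at most $\big(g(x+d')-g(x)\big)I(x+d')+g(x)I_0\le g(x)I_0$.

If $x<2d'$, the total is at most $3g_0I_0$. If $x\ge2d'$, it is at most $(3g_0+g(x))I_0$, and (4.1) gives $g(x)\le1/(3d)$. In both cases,
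$$
\Theta(x)\le\Big(3g_0+\frac1{3d}\Big)I_0. \tag{4.5}
$$

*Step 3: comparison with the first sum.* Consider a dimer with $z_i^->0$. For $x\in Z_i$, (4.1) gives $I(z_i^+)\le I(x)$ and $I(z_i^-)/I(x)\le(x-\ell)/(z_i^--\ell)$. Since $z_i^--\ell\ge d\ge s_i$,
$$
\int_{Z_i}\frac{I(z_i^-)I(z_i^+)}{I(x)^2}\,dx\le s_i+\frac{s_i^2}{2(z_i^--\ell)}\le\frac{3d}2. \tag{4.6}
$$
The same final bound holds for dimers on the left.

Set $\tau=g_0d$. Since $g\ge g_0$ on $[d,d']$ and $d'-d\ge d$, we have $I(s_i)\ge I(d)\ge e^\tau I_0$. Combining this with (4.2) and (4.4)–(4.6),
$$
M(q)\le\Big(\frac92\tau+\frac12-2e^\tau\Big)I_0\sum_i\frac{t_i^2}{I(z_i^-)I(z_i^+)}.
$$
By convexity, $2e^\tau\ge\frac92\big(1+\tau-\log\frac94\big)$. This exceeds $\frac92\tau+\frac12$, because $\log\frac94<\frac89$. Hence $M(q)\le0$. ∎

For a ball, $I(x-y)/(I(x)I(y))=4\pi/|x^{-1}-y^{-1}|$. The charges in Step 1 then come from Kelvin's inversion, which sends the monomer to infinity and makes every dimer neutral.

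### 4.3. The criterion for protection

**Theorem 4.3.** *Let $\ell<d<d'$, and assume that $B$ is a ball or that $d'\ge2d$. Then the edge mode is protected if and only if $\kappa\in\mathcal G$. In that case every $(d,d')$-chain has exactly one eigenvalue in $\mathcal G$, counted with multiplicity, and*
$$
\lambda_n\le\lambda_-<\kappa\le\lambda_{n+1}\le\mu(d')<\lambda_+\le\lambda_{n+2}, \tag{4.7}
$$
*where the outer terms are omitted if $n=0$.*

*The condition $\kappa\in\mathcal G$ is necessary for every $B$, $d$ and $d'$. Moreover, if $\kappa<\lambda_-$, there is a length $b$, independent of $n$, such that no $(d,d')$-chain whose monomer is at distance at least $b$ from its neighbours has an eigenvalue in $\mathcal G$.*

*Proof.* Suppose that $\kappa\in\mathcal G$. If $B$ is a ball, Lemma 3.2(3) forces $d'>2d$, so $d'\ge2d$ under either assumption. Lemma 4.2 gives $\lambda_{n+1}\ge\kappa$. Since $\mu(d')\ge\kappa>\lambda_-$, Lemma 4.1 gives $\lambda_{n+1}\le\mu(d')$, as well as the two outer inequalities. Lemma 3.2(2) completes (4.7).

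Conversely, the monomer alone is a $(d,d')$-chain with eigenvalue $\kappa$, so protection requires $\kappa\in\mathcal G$. If $\kappa<\lambda_-$, use Lemma 2.1 to choose $b\ge d'$ with $\mu(b)\le\lambda_-$. Lemma 4.1 then gives $\lambda_{n+1}\le\lambda_-$ and $\lambda_{n+2}\ge\lambda_+$. ∎

**Corollary 4.4.** *For every $B$ and $d$, the edge mode is protected when $d'$ is large enough. If $B=\varepsilon B_0$ with $d$ and $d'$ fixed, then for all small $\varepsilon$ it is protected when $d'>2d$ and is not protected when $d<d'<2d$.*

*Proof.* Combine Theorem 4.3 with Lemma 2.1 and parts (1) and (4) of Lemma 3.2. ∎

The interval $[\kappa,\mu(d')]$ in (4.7) does not depend on $d$. Thus the edge frequency stays in a fixed window above the Minnaert frequency, however strongly errors in the short spacings move the bands.

**Remark 4.5.** The computations in [2] use unit balls with $(d,d')=(12,42)$ and $(d,d')=(3,6)$. In the first case, expand (2.1) for the slab defining $\lambda_-$ into its four alternating series of images. For $x,y\in\overline B$, each image distance differs by at most $2$ from its value at $x=y=0$. Hence
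$$
4\pi H\ge\big(\tfrac1{14}-\tfrac1{64}+\tfrac1{122}-\tfrac1{172}\big)-\big(\tfrac1{40}-\tfrac1{98}+\tfrac1{148}\big)-2\big(\tfrac1{52}-\tfrac1{110}+\tfrac1{160}\big)>0.
$$
Gauss's principle gives $\lambda_-<\kappa$, so this edge mode is protected. The second case has $d'=2d$. By Lemma 3.2(3), it is not protected against all the errors allowed here.

### 4.4. Edge modes for weaker dimerization

The edge mode exists for all $d<d'$ if a fixed part of the chain around the monomer is built accurately. Call a $(d,d')$-chain *regular to order $m$* if it has at least $m$ dimers on each side of the monomer and the first $2m$ spacings on each side are exactly $d',d,\dots,d',d$.

**Theorem 4.6.** *For every $B$ and $\ell<d<d'$ there are $m\in\mathbb N$ and $\eta>0$ with the following property. Every $(d,d')$-chain that is regular to order $m$ has exactly one eigenvalue in $\mathcal G$, and it lies in $[\lambda_-+\eta,\lambda_+-\eta]$. In particular, this holds for all sufficiently long chains of the form proposed in [2].*

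*Proof.* By Lemma 4.1, only $\lambda_{n+1}$ needs to be located. Number the dimers outwards by $i=\pm1,\pm2,\dots$. Let *bond $i$* be the pair of resonators on the two sides of the long spacing that precedes dimer $i$. We prove the two bounds together, using Lemma 2.2 as follows.

- For the upper bound, let $Q=Q_{\lambda_+}$. Let $A_i$ be the function $U^{d'}$ of dimer $i$ and, for $|i|\le m$, let $F_i$ be the function $U^d$ of bond $i$.
- For the lower bound, let $Q=Q^*_{\lambda_-}$. Let $A_i$ be the flow $J^{d'}$ of dimer $i$ and, for $|i|\le m$, let $F_i$ be the flow $J^d$ of bond $i$. Each has charge $+1$ on its inner resonator.

In both cases the $A_i$ are $Q$-orthogonal, and $Q(A_i)\le-2\sigma$ for some $\sigma>0$ depending only on $\lambda_\pm$. Also $Q(F_i)=0$. The slabs of the $F_i$ end at the bisectors of the dimers, except that those of $F_1$ and $F_{-1}$ overlap in $\{|x_1|<d/2\}$. So distinct $F_i$ are $Q$-orthogonal, apart from this pair.

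We claim that $Q(F_1,F_{-1})=-\theta<0$. In the first case, $F_1$ has energy $\lambda_+$ in $\{-d/2<x_1<d'/2\}$, and hence strictly less in the overlap. The same holds for $F_{-1}$, so $E(F_1,F_{-1})<\lambda_+$. In the second case, the same argument gives $\int F_1\cdot F_{-1}<1/\lambda_-$. This proves the claim.

The element $A_i$ interacts only with the $F$'s of the two adjacent bonds. By reflection in the bisector of the dimer, the two interactions have a common value $\beta$. Neither $\beta$ nor $\theta$ depends on $i$ or $m$. Put
$$
F=\sum_{1\le|i|\le m}(-1)^{|i|-1}\Big(1-\frac{|i|-1}m\Big)F_i.
$$
Then $Q(F)=-2\theta$. Moreover, $|Q(F,A_i)|=|\beta|/m$ for $|i|\le m$, and $Q(F,A_i)=0$ otherwise. Consequently,
$$
Q\Big(tF+\sum_ir_iA_i\Big)\le-\Big(2\theta-\frac{2\beta^2}{\sigma m}\Big)t^2-\sigma\sum_ir_i^2.
$$
Fix $m$ so large that the bracket is at least $\theta$ in both cases.

Let $v$ be the vector of values, or of charges, of this combination. Since $Q\ge0$ when $v=0$, the map $(t,r)\mapsto v$ is injective. Its norm is bounded in terms of $m$ alone. Thus $Q\le-\eta'|v|^2$ on a space whose vectors $v$ span $n+1$ dimensions, with $\eta'>0$ independent of the chain. Rules (P) and (F) give $\lambda_{n+1}\le\lambda_+-\eta'$ and $1/\lambda_{n+1}\le1/\lambda_--\eta'$. ∎

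### 4.5. Localization and lifetime

Theorems 4.3 and 4.6 confine the eigenvalue to a fixed compact subset of the gap. The next two results therefore apply uniformly to all the chains they cover. The proofs are given in Appendices A and B.

**Theorem 4.7.** *Let $0<\gamma<1/2$ and let $\mathcal G'\subset\mathcal G$ be compact. There is a constant $K=K(B,d,d',\gamma,\mathcal G')$ such that, for every eigenpair $(\lambda,v)$ of a $(d,d')$-chain with $\lambda\in\mathcal G'$, the potential $u$ of $v$ satisfies*
$$
\sum_j(1+|z_j|)^{2\gamma}v_j^2+\int_{\mathbb R^3}(1+|x|)^{2\gamma}\Big(|\nabla u|^2+\frac{u^2}{(1+|x|)^2}\Big)dx\le Kv_0^2.
$$

Let $a_\delta=1/\delta$ in $D$ and $a_\delta=1$ elsewhere, and let $\|\cdot\|_\delta$ be the norm of $L^2(\mathbb R^3,a_\delta\,dx)$.

**Theorem 4.8.** *In the setting of Theorem 4.7, assume also that all spacings are at least $d_0>\ell$. Let $0<\delta<1$ and $\omega=\sqrt{\delta\lambda/|B|}$. Let $\Psi$ solve*
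$$
a_\delta\,\partial_t^2\Psi=\nabla\cdot(a_\delta\nabla\Psi),\qquad\Psi(0)=\sum_jv_j\mathbf 1_{D_j},\qquad\partial_t\Psi(0)=0.
$$
*Then, with $K$ depending only on $B,d_0,d,d',\gamma$ and $\mathcal G'$,*
$$
\|\Psi(t)-\cos(\omega t)\Psi(0)\|_\delta\le K\delta^{\gamma/2}(1+\omega|t|)\,\|\Psi(0)\|_\delta.
$$

Thus, at a fixed small contrast, the wave remains near the monomer for many periods, however long the chain is.

## 5. Concluding remarks

We have shown that the fully coupled resonator chain can have the same robustness as the SSH model, although it lacks chiral symmetry. Dimerization alone keeps the gap open and produces an edge mode in a long, accurately built chain. Survival under all errors that respect the bounds $d$ and $d'$ requires, in addition, that the gap contain the Minnaert frequency. For small resonators this gives a design rule: the long spacings should be more than twice the short ones.

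Some cases remain open. For non-spherical resonators with $d'<2d$, we have proved only that the criterion is necessary. Errors in shape and displacements off the axis have not been treated. Finally, the eigenvalue count describes the resonances at leading order in $\delta$. Theorem 4.8 is uniform in the length of the chain at fixed contrast, but we do not claim that its time scale is optimal.

## Appendix A. Proof of Theorem 4.7

We combine a weighted estimate of Agmon type [17] with a change of sign in the test function, as in the T-coercivity method [18]. Constants $K$ do not depend on the chain.

*Step 1: restriction to a tube.* Take $r$ with $\overline B\subset\{|x'|<r\}$, and put $T=\{|x'|<2r\}$. Let $\chi(x')\in[0,1]$ equal $1$ for $|x'|\le r$, vanish outside $T$, and satisfy $|\nabla\chi|\le1/r$. If $f$ vanishes on one face of a slab $S$ of width at most $L$, the Poincaré inequality in $x_1$ gives
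$$
\|\nabla(\chi f)\|_{L^2(S)}\le(1+L/r)\|\nabla f\|_{L^2(S\cap T)}. \tag{A.1}
$$
Fix $r$ large and $\sigma\in(0,1)$ small so that, for all $\lambda\in\mathcal G'$,
$$
(1+L/r)^2\lambda_-+\sigma\le\lambda,\qquad(1+L/r)^2\lambda\le(1-\sigma)\lambda_+.
$$

Let $\Omega_i$ be the intersection of $T$ with the cell of dimer $i$, and let $U_i=\chi U^{d'}$ for that dimer. These functions are uniformly bounded in $H^1$, and (A.1) gives $Q_\lambda(U_i)\le-2\sigma$.

Call $f\in X$ *antisymmetric* if $f_0=0$ and $f$ takes opposite values on the two resonators of each dimer. Apply (A.1) to the odd part of such an $f$ in each half cell, and use $c(s_i,d')\ge\lambda_+$. This gives $\lambda\sum_jf_j^2\le(1-\sigma)\int_T|\nabla f|^2$, that is,
$$
Q_\lambda(f)\ge\int_{\mathbb R^3\setminus T}|\nabla f|^2+\sigma\int_T|\nabla f|^2. \tag{A.2}
$$

*Step 2: the weight.* For $R'>R\ge1$, let $\phi^0(x)=(R+\min\{|x|,R'\})^\gamma$, and let $\phi_i$ be its value at the midpoint of dimer $i$. Choose uniformly Lipschitz functions $\zeta_i$ with values in $[0,1]$ that equal $1$ on dimer $i$ and vanish outside $\Omega_i$. Set
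$$
\phi=\phi^0+\sum_i\zeta_i(\phi_i-\phi^0). \tag{A.3}
$$
The sets $\Omega_i$ are disjoint and have bounded diameter. So, for large $R$, the weight $\phi$ is comparable to $\phi^0$ and satisfies
$$
|\nabla\phi|\le\frac{\gamma\phi}{|x|}\ \text{ outside }T,\qquad|\nabla\phi|\le\frac{K\phi}{R+|x|}\ \text{ in }T,\qquad|\phi-\phi_i|\le\frac{K\phi}{R+|x|}\ \text{ in }\Omega_i,
$$
with $K$ independent of $R$ and $R'$.

For $f\in X$ we also have
$$
\int_{\mathbb R^3\setminus T}\frac{f^2}{|x|^2}\le4\int_{\mathbb R^3\setminus T}|\nabla f|^2,\qquad\int_T\frac{f^2}{(R+|x|)^2}\le KR^{-4/3}E(f). \tag{A.4}
$$
The first is Hardy's inequality along rays from the origin, each of which meets $\mathbb R^3\setminus T$ in a half-line or not at all. The second follows from the Hölder and Sobolev inequalities.

*Step 3: the estimate.* Fix a Lipschitz function $U_0$ that equals $1$ on $D_0$ and has compact support in the monomer's cell. Let $m_i$ be the mean of the two entries of $v$ on dimer $i$, and write
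$$
u=v_0U_0+\sum_im_iU_i+w,
$$
where the sum runs over the dimers. Then $w$ and $f=\phi w$ are antisymmetric. Insert $\psi=\phi^2w-\sum_i\phi_i^2m_iU_i\in X$ in the equation $Q_\lambda(u,\psi)=0$. We obtain
$$
Q_\lambda(f)-\int|\nabla\phi|^2w^2-\sum_i\phi_i^2m_i^2Q_\lambda(U_i)=-v_0E(U_0,\phi f)-\sum_im_iE\big(U_i,(\phi-\phi_i^2/\phi)f\big).
$$

Put $\Sigma=\sum_i\phi_i^2m_i^2$. By (A.2) and (A.4), the left side is at least
$$
\big(\min\{\sigma,1-4\gamma^2\}-KR^{-4/3}\big)E(f)+2\sigma\Sigma.
$$
In $\Omega_i$, both $\phi-\phi_i^2/\phi$ and its gradient are bounded by $K\phi_i/(R+|x|)$. By (A.4), the sum on the right is therefore at most $KR^{-2/3}\Sigma^{1/2}E(f)^{1/2}$ in absolute value. The remaining term is at most $K_R|v_0|E(f)^{1/2}$, with $K_R$ independent of $R'$. Fixing $R$ large gives
$$
E(f)+\Sigma\le Kv_0^2,
$$
uniformly in $R'$.

Finally, we have $\sum_jf_j^2\le KE(f)$, $\int f^2/|x|^2\le4E(f)$ and $\phi|\nabla w|\le|\nabla f|+K|f|/|x|$. These bound the contribution of $w$ to the weighted norm. The contribution of $\sum_im_iU_i$ is at most $K\Sigma$, and that of $v_0U_0$ is at most $Kv_0^2$. Letting $R'\to\infty$ proves the theorem. ∎

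## Appendix B. Proof of Theorem 4.8

Let $\mathcal L=-a_\delta^{-1}\nabla\cdot(a_\delta\nabla)$. This operator is self-adjoint and non-negative in $L^2(a_\delta\,dx)$, and $\Psi(t)=\cos(t\sqrt{\mathcal L})\Psi(0)$. The left side of the claimed inequality is at most $2\|\Psi(0)\|_\delta$, so we may assume that $\delta$ is small. Normalize $|v|=1$, which gives $\omega^2\|\Psi(0)\|_\delta^2=\lambda$.

Modifying a radial cut-off as in (A.3), we obtain a function $\chi$ that is constant on each resonator, equals $1$ for $|x|\le1/\omega$, vanishes for $|x|\ge4/\omega$, and satisfies $|\nabla\chi|\le K\omega$. Put $\tilde u=\chi u\in X\cap H^1(\mathbb R^3)$. Theorem 4.7 gives
$$
E(u-\tilde u)+\sum_j(v_j-\tilde u_j)^2+\omega^2\int_{\mathbb R^3}\tilde u^2\le K\omega^{2\gamma}. \tag{B.1}
$$
In particular, $\|\tilde u-\Psi(0)\|_\delta\le K\omega^\gamma\|\Psi(0)\|_\delta$.

Let $\psi\in H^1(\mathbb R^3)$, and let $\psi_j$ be its mean on $D_j$. Since the spacings are at least $d_0$, the functions $(\psi-\psi_j)|_{D_j}$ can be extended to disjoint neighbourhoods of the resonators with uniform $H^1$ bounds. By the Poincaré inequality, the sum $\psi'$ of these extensions satisfies
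$$
E(\psi')\le K\int_D|\nabla\psi|^2\le K\delta\|\nabla\psi\|_\delta^2.
$$
Moreover, $\psi-\psi'\in X$, so $E(u,\psi-\psi')=\lambda\sum_jv_j\psi_j$. Since $\nabla\tilde u=0$ in $D$, it follows that
$$
\int a_\delta\big(\nabla\tilde u\cdot\nabla\psi-\omega^2\tilde u\psi\big)=E(\tilde u-u,\psi)+E(u,\psi')+\lambda\sum_j(v_j-\tilde u_j)\psi_j-\omega^2\int_{\mathbb R^3\setminus D}\tilde u\psi.
$$
We have $E(u)=\lambda$ and $\lambda\sum_j\psi_j^2\le\omega^2\|\psi\|_\delta^2$. Together with (B.1), these bound the right side by
$$
K\omega^\gamma\big(\|\nabla\psi\|_\delta^2+\omega^2\|\psi\|_\delta^2\big)^{1/2}.
$$
By duality, $\|(\mathcal L-\omega^2)(\mathcal L+\omega^2)^{-1/2}\tilde u\|_\delta\le K\omega^\gamma$.

For $s\ge0$,
$$
|\cos st-\cos\omega t|\le|t|\,|s-\omega|\le|t|\,\frac{|s^2-\omega^2|}{\sqrt{s^2+\omega^2}}.
$$
The spectral theorem now gives
$$
\big\|\cos(t\sqrt{\mathcal L})\tilde u-\cos(\omega t)\tilde u\big\|_\delta\le K\omega^\gamma|t|\le K\omega^{1+\gamma}|t|\,\|\Psi(0)\|_\delta.
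$$
Replacing $\tilde u$ by $\Psi(0)$ changes the left side by at most $K\omega^\gamma\|\Psi(0)\|_\delta$. Since $\omega\le K\sqrt\delta$, the theorem follows. ∎
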